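\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\Declare\MathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Optimal error estimates and Gaussian fluctuations\\ for random elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

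\begin{document}
\maketitle

\begin{abstract}
We develop a quantitative homogenization theory for three-dimensional clamped elastic plates made of a random material. The elasticity tensor is only measurable and uniformly elliptic, and has no material symmetry. If the thickness and the range of dependence are at most $\eps$, we show that the two-scale expansion built on the homogenized Kirchhoff--Love model has an error of order $\sqrt\eps$ in energy. The error of the model itself is of order $\eps|\ln\eps|^{1/2}$ in $L^2$, and of order $\eps$ for smooth observables. We next prove that the fluctuations, divided by $\eps$, converge in law to a Gaussian field, which solves the plate equations with a white noise source. It follows that the last two rates are sharp, and that no deterministic model can improve on them.
\end{abstract}

\section{Introduction}

This article is concerned with the linear elasticity system
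\begin{equation}\label{eq:intro}
-\dv\big(\mathcal A^\eps e(\widetilde u)\big)=\widetilde f\quad\text{in}\quad\omega\times(-h/2,h/2),\qquad\omega\subset\R^2,
\end{equation}
for a thin plate clamped along its edge. The tensor $\mathcal A^\eps$ is a random field which decorrelates at distance $\eps$. We suppose that $h\le\eps$. A microstructure finer than the thickness is covered as well, by grouping its cells into blocks of side about $h$.

For homogeneous plates, the distance between \eqref{eq:intro} and the Kirchhoff--Love model has long been understood \cite{Des,DaG}. For periodic plates, the limit model is due to Caillerie \cite{Cai}. Asymptotic expansions can be found in \cite{Pan}, and operator-norm estimates for infinite plates in \cite{CV}. Our starting point is the work of Ehrlacher, Leb\'ee, Legoll and Lesage \cite{ELLL}, who prove that the two-scale expansion of a clamped periodic plate converges in energy at the rate $\sqrt\eps$. Their elasticity result is restricted to two space dimensions, and requires Lipschitz correctors and a mirror symmetry that decouples stretching from bending. Beyond periodicity, the available results are qualitative: see \cite{BV} for general heterogeneities and \cite{HPV} for random plates in the nonlinear bending regime. To our knowledge, no convergence rate was known for a random plate.

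In fixed domains the picture is much more complete. Optimal corrector bounds and convergence rates are known \cite{GO,GNO,AKM}, and so are the limit law of the fluctuations \cite{GM,DGO} and the decay of boundary layers \cite{BFJR}. These results do not apply to \eqref{eq:intro}, whose ellipticity degenerates as $h\to0$ and whose limit couples equations of orders two and four.

\medskip

We establish the corresponding theory for plates. Let $u^\eps$ be the rescaled displacement, $u^\star$ the homogenized one and $u^{\eps,1}$ the two-scale expansion. Theorem~\ref{th:rates} states that, with all moments,
\[
\|e^h(u^\eps-u^{\eps,1})\|_{L^2}=O(\sqrt\eps),\qquad
\|u^\eps-u^\star\|_{L^2}=O(\eps|\ln\eps|^{1/2}),\qquad
\widetilde b(u^\eps-u^\star)=O(\eps),
\]
where $e^h$ is the scaled strain and $\widetilde b$ is any smooth linear observable. The constants depend neither on $h/\eps$ nor on the law of the material, except through its ellipticity bounds. Theorem~\ref{th:clt} shows that $\eps^{-1}(u^\eps-\E u^\eps)$ has a Gaussian limit, identifies its covariance, and gives lower bounds matching the last two rates. Periodic plates are a degenerate case of our setting, so the restrictions of \cite{ELLL} recalled above are lifted along the way. Unlike \cite{ELLL}, we fix $\omega$ and consider homogeneous clamping only.

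Two difficulties are specific to our problem. First, the transverse component of a random corrector has size $\eps$, instead of $\eps^2$ in the periodic case. The usual cut-off in a strip of width $\eps$ would therefore create a strain of order $1/\eps$. We cut off each dyadic piece of the corrector at its own distance from the edge, and exploit a cancellation between these pieces and the oscillating stress. Second, the case of a three-dimensional plate is critical: the edge layer and the random fluctuations both affect the observables at order $\eps$. We separate them by proving that the error on the strain is small in $L^4$ after averaging over cells. No large-scale Lipschitz theory is needed.

Several ingredients come from earlier work. Bounding correctors by concentration inequalities goes back to \cite{GO}, and we follow the route through the Meyers estimate used in \cite{FN,DuG}. The use of moments across the thickness is in the spirit of \cite{Gri}, the stress potentials are the classical ones of Airy and Southwell, and the duality argument is inspired by \cite{Sus}. The martingale decomposition is the one used in \cite{BSW} for the effective conductance. We do not address the convergence of the rescaled bias $\eps^{-1}(\E u^\eps-u^\star)$, and only prove that it is bounded on smooth observables.

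\medskip

Section~\ref{sec:def} defines the problem and collects preliminary results. The correctors are constructed and estimated in Section~\ref{sec:corr}. Section~\ref{sec:strong} is devoted to the error estimates and Section~\ref{sec:fluct} to the fluctuations. The proofs of the Korn and Meyers inequalities for thin domains are postponed to the appendices.

\section{The random plate problem}\label{sec:def}

\subsection{Definition of the plate problem}

Let $\omega\subset\R^2$ be a smooth bounded domain, $I=(-1/2,1/2)$ and $\Omega=\omega\times I$. We write points as $(x,z)$ and displacements as $u=(u',u_3)$, and $\nabla$ acts on $x$ only. Let $0<h\le\eps\le1/2$. After the usual rescaling of the thickness and of the unknown (see \cite[Section~3.1]{ELLL}), the strain becomes
\[
e^h_{ij}(u)=e_{ij}(u),\qquad e^h_{i3}(u)=h^{-1}e_{i3}(u),\qquad e^h_{33}(u)=h^{-2}e_{33}(u),\qquad i,j\in\{1,2\}.
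\]
We regard strains and stresses as functions of $x$ with values in $\cH=L^2(I;\R^{3\times3}_s)$, whose scalar product and norm are denoted by $\cdot$ and $|\cdot|$. Let $\Pi$ be the orthogonal projection of $\cH$ onto
\[
\cE=\{z\mapsto\xi_1-z\xi_2,\ \ \xi_1,\xi_2\in\R^{2\times2}_s\},
\]
where $2\times2$ matrices are completed by zeros. A Kirchhoff--Love displacement $\KL(U,W)=(U-z\nabla W,W)$ has the strain $e(U)-z\nabla^2W\in\cE$, whatever $h$. It is \emph{rigid} if this strain vanishes. A field on $\R^2$ is \emph{compatible} if it equals $e^h(u)$ for some locally $H^1$ displacement $u$. It is \emph{equilibrated} if it is orthogonal to $e^h(v)$ for all $v\in H^1(\R^2\times I)^3$ with bounded support.

Fix $0<c_-\le c_+$, and let $\mathcal M$ be the set of symmetric operators on $\R^{3\times3}_s$ with spectrum in $[c_-,c_+]$. Let $s=(s_k)_{k\in\Z^2}$ be independent and identically distributed random variables with values in some measurable space. We assume that
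\begin{equation}\label{eq:law}
A(k+y,z)=a\big(y,z,(s_{k+j})_{|j|_\infty\le1}\big),\qquad k\in\Z^2,\quad y\in Y=[0,1)^2,
\end{equation}
for a measurable map $a$ with values in $\mathcal M$. Examples are random checkerboards, bounded inclusions centered on a Poisson process, and periodic materials.

Let $V$ be the space of $v\in H^1(\Omega)^3$ vanishing on $\partial\omega\times I$. Its elements are extended by zero. A \emph{load} is a linear form
\[
b(v)=\int_\Omega f\cdot v+\sum_\pm\int_\omega f_\pm\cdot v(\cdot,\pm1/2)
\]
such that $|b|(x):=\|f(x,\cdot)\|_{L^2(I)}+|f_+(x)|+|f_-(x)|$ belongs to $L^2(\omega)$. The plate problem consists in finding $u^\eps\in V$ such that
\begin{equation}\label{eq:pb}
\forall v\in V,\qquad\int_\omega A(\cdot/\eps)\,e^h(u^\eps)\cdot e^h(v)=b(v).
\end{equation}

We set $\|Z\|_q=(\E|Z|^q)^{1/q}$ and $\lambda_\eps=\eps|\ln\eps|^{1/2}$. Unless otherwise stated, constants $C$ depend only on $c_\pm$, $\omega$ and the finite exponents involved. We write $Z_1\lesssim Z_2$ if $Z_1\le\mathcal XZ_2$ for a random variable $\mathcal X$ such that $\|\mathcal X\|_q\le C$ for each $q<\infty$.

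The \emph{cells} are the squares $\eps(k+Y)$, and $B_k$ is the block of nine cells centered on the $k$-th one. We denote by $[F]$ and $F^\sharp$ the functions equal on each cell to the quadratic mean and to the supremum of $|F|$. Fields given on $\omega$ are first extended by zero. By Minkowski's inequality, a bound $\|[F](x)\|_q\le C_q\,G(x)$ valid for all $q$ and $x$ implies $\|[F]\|_{L^a}\lesssim\|G\|_{L^a}$. We use this without further comment.

\subsection{Preliminary results}

To a displacement $u$ with strain $p=e^h(u)$, we associate
\[
U=\int_Iu'\,dz,\qquad\theta=-12\int_Iz\,u'\,dz,\qquad W=\int_I6\Big(\frac14-z^2\Big)u_3\,dz .
\]
A direct computation, with an integration by parts in $z$ for the second relation, gives
\begin{equation}\label{eq:mom}
\Pi p=e(U)-z\,e(\theta),\qquad(\nabla W-\theta)_i=12h\int_I\Big(\frac14-z^2\Big)p_{i3}\,dz,\qquad|u_3-W|\le h^2|p|.
\end{equation}
The size of $u$ at the length scale $\ell$ is measured by the function
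\[
|u|_\ell=\ell^{-1}\Big(\sup_z|u'|+|\nabla W|\Big)+\ell^{-2}\sup_z|u_3|.
\]
Multiplying $u$ by a function $\zeta(x)$ would create a shear strain of order $1/h$. We use instead
\[
\zeta\star u=(\zeta u'-zW\nabla\zeta,\ \zeta u_3),\qquad e^h(\zeta\star u)=\zeta p+\cC(\zeta,u).
\]
The in-plane block of $\cC(\zeta,u)$ is $\nabla\zeta\odot(u'-z\nabla W)-zW\nabla^2\zeta$, where $\odot$ is the symmetrized tensor product. Its shear part is $(u_3-W)\nabla\zeta/(2h)$, and its last entry vanishes. Hence, for any $\ell>0$,
\begin{equation}\label{eq:comm}
|\cC(\zeta,u)|\le C\big(\ell|\nabla\zeta|+\ell^2|\nabla^2\zeta|\big)|u|_\ell+Ch|\nabla\zeta|\,|p| .
\end{equation}
If $u$ is a Kirchhoff--Love displacement, $\cC(\zeta,u)$ takes values in $\cE$.

Let $\nu\ge0$ be smooth and radial, with integral one and support in the ball of radius $1/2$. Let $\eta=\nu*\nu$, $\nu_t=t^{-2}\nu(\cdot/t)$, and likewise for other kernels. The smoothing operator $\cS_tu=\KL(\eta_t*U,\eta_t*W)$ preserves rigid displacements. By \eqref{eq:mom}, there are fixed bounded operators $L_i:\cH\to\cE$ such that
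\begin{equation}\label{eq:smooth}
e^h(\cS_tu)=\eta_t*\Pi p+h\sum_i\partial_i\eta_t*L_ip .
\end{equation}

\begin{lemma}\label{lem:korn}
Let $Q$ be a square of side $\ell\ge h$ and $p=e^h(u)$. With infima taken over rigid displacements, we have
\begin{gather}
\inf_\rho\||u-\rho|_\ell\|_{L^2(Q)}\le C\|p\|_{L^2(Q)},\label{eq:korn}\\
\||u-\cS_\ell u|_\ell\|_{L^2(Q)}+\|e^h(\cS_\ell u)\|_{L^2(Q)}\le C\|p\|_{L^2(3Q)},\label{eq:approx}
\end{gather}
and, for $h\le t\le\ell/4$,
\begin{equation}\label{eq:ehr}
\inf_\rho\||u-\rho|_\ell\|_{L^2(Q)}\le C\Big(\frac t\ell+\frac ht\Big)\|p\|_{L^2(2Q)}+C\|\eta_t*\Pi p\|_{L^2(Q)} .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:meyers}
Let $B$ be a measurable field with values in $\mathcal M$, and let $p=e^h(u)$. Assume either that $Bp-F$ is equilibrated, or that $u\in V$ and $\int(Bp-F)\cdot e^h(v)=0$ for all $v\in V$. For each $\vartheta>0$, there are $c_\vartheta,C_\vartheta>0$ such that, for any square $Q$ of side $\ell\ge C_\vartheta h$,
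\begin{equation}\label{eq:cacc}
\|p\|^2_{L^2(Q)}\le\vartheta\|p\|^2_{L^2(6Q)}+C_\vartheta\|\eta_{c_\vartheta\ell}*\Pi p\|^2_{L^2(3Q)}+C_\vartheta\|F\|^2_{L^2(2Q)} .
\end{equation}
Moreover, there exists $m\in(2,4)$, depending only on $c_\pm$ and $\omega$, such that for any square $Q$,
\begin{equation}\label{eq:meyers}
\Big(\fint_Q[p]^m\Big)^{1/m}\le C\Big(\fint_{2Q}[p]^2\Big)^{1/2}+C\Big(\fint_{2Q}[F]^m\Big)^{1/m}.
\end{equation}
\end{lemma}

We set $\beta=1-2/m$. If $[F]=0$ on $2Q$ and $Q'\subset Q$ has side $\ell'$, then \eqref{eq:meyers} and H\"older's inequality give
\begin{equation}\label{eq:hole}
\|[p]\|_{L^2(Q')}\le C(\ell'/\ell)^\beta\,\|[p]\|_{L^2(2Q)} .
\end{equation}
When $u\in V$, they give $\|[p]\|_{L^m}\le C\|[F]\|_{L^m}$, in view of the energy estimate.

Two further facts will be needed. Let the superscript $(k)$ indicate that $s_k$ has been replaced by an independent copy. Suppose that $Z$ depends on finitely many $s_k$ and that $|Z-Z^{(k)}|\le d_k$, where $d_k$ is a function of $s$ only. The Efron--Stein inequality in $L^q$ \cite[Theorem~2]{BBLM} then reads
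\begin{equation}\label{eq:ES}
\|Z-\E Z\|_q\le C\Big\|\Big(\sum_kd_k^2\Big)^{1/2}\Big\|_q,\qquad q\ge2 .
\end{equation}
Next, if $F$ is $\eps$-periodic with zero mean, and $\operatorname{osc}g$ denotes the oscillation of $g$ on each cell, then
\begin{equation}\label{eq:osc}
\Big|\int g\cdot F\Big|\le\Big(\fint_{\eps Y}|F|\Big)\int\operatorname{osc}g .
\end{equation}

\section{The correctors}\label{sec:corr}

\subsection{Construction and moment bounds}

In this subsection, lengths are measured in units of $\eps$. The cells thus have side one, and the thickness parameter is $\gamma=h/\eps\in(0,1]$. A field is \emph{stationary} if translating it by $k\in\Z^2$ amounts to shifting the sequence $s$ by $k$. We write $\langle F\rangle=\E\int_YF$. Let $Q_R=[-R/2,R/2)^2$, $\cA_1=Q_2$ and $\cA_j=Q_{2^j}\setminus Q_{2^{j-1}}$ for $j\ge2$.

\begin{theorem}\label{th:corr}
For each $\xi\in\cE$, there is a unique stationary compatible field $P\xi$ such that $\langle|P\xi|^2\rangle<\infty$, $\langle\Pi P\xi\rangle=\xi$, and $AP\xi$ is equilibrated. The operator $K^\star=\langle\Pi AP\rangle$ on $\cE$ is symmetric and satisfies $c_-\le K^\star\le c_+$.

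Let $|\xi|=1$ and let $F$ be either $P\xi$ or $AP\xi$. For any $q<\infty$ and any deterministic, compactly supported $g:\R^2\to\cH$, we have $\|[F](x)\|_q\le C$ and
\begin{equation}\label{eq:sens}
\Big\|\int g\cdot(F-\E F)\Big\|_q\le C\Big(\sum_ja_j^2\Big)^{1/2},\qquad a_j=2^j\sup_{\cA_j}|g| .
\end{equation}
\end{theorem}

\begin{proof}
We first work with a periodized material, and pass to the limit in the last step. Let $|\xi|=1$ and $q\ge m^*:=2m/(m-2)$.

\medskip\noindent{\bf Step 1.}
Let $L$ be a large power of two. Extend $(s_k)_{k\in Q_L}$ periodically and, up to Step~3, let $A$ be the corresponding tensor field. For $g$ in $L^2$ of the torus, let $\cT g$ be the strain of a periodic displacement such that $A\,\cT g-g$ is equilibrated. The operator $\cT$ is self-adjoint, with norm at most $1/c_-$. We claim that
\begin{equation}\label{eq:herz}
2^i\Big(\fint_{\cA_i}[\cT g]^m\Big)^{1/m}\le C\sum_j2^{-\beta|i-j|}a_j .
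\end{equation}
Indeed, the operator $\mathbf 1_{\cA_i}\cT\mathbf 1_{\cA_j}$ has norm at most $C2^{-\beta|i-j|}$ on $L^2$. This follows from \eqref{eq:hole} if $j\ge i+2$, from self-adjointness if $i\ge j+2$, and is obvious otherwise. Thus $\|\cT g\|_{L^2(\cA_i)}$ is bounded by the right-hand side of \eqref{eq:herz}. We now cover $\cA_i$ by a bounded number of squares of side $2^{i-3}$ and apply \eqref{eq:meyers} on each of them. This proves the claim.

\medskip\noindent{\bf Step 2.}
Let $p=\xi-\cT(A\xi)$ be the periodic corrector strain. Its law is invariant under integer translations, and $\fint_{Q_L}|p|^2\le C$. Hence $\|[p](0)\|_2\le C$, and $X:=\|[p](0)\|_q$ is finite.

Resampling $s_k$ modifies $A$ in $B_k$ only, and
\[
p^{(k)}-p=\cT^{(k)}\big((A-A^{(k)})p\big)=\cT\big((A-A^{(k)})p^{(k)}\big).
\]
The first expression shows that $\|p^{(k)}\|_{L^2(B_k)}\le C\|p\|_{L^2(B_k)}$. By the second one, for $Z=\int_{Q_L}g\cdot p$ or $Z=\int_{Q_L}g\cdot Ap$, we have
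\[
|Z-Z^{(k)}|\le C\|p\|_{L^2(B_k)}\|G\|_{L^2(B_k)},\qquad G=|g|+|\cT g|+|\cT(Ag)| .
\]
The function $G$ satisfies \eqref{eq:herz}. Let $\widehat p(x)$ be the $L^2$ norm of $p$ on the block of $5\times5$ cells around $x$. H\"older's inequality on each annulus yields
\[
\sum_k\|p\|^2_{L^2(B_k)}\|G\|^2_{L^2(B_k)}\le C\sum_i\Big(\fint_{\cA_i}\widehat p^{\,m^*}\Big)^{2/m^*}\Big(\sum_j2^{-\beta|i-j|}a_j\Big)^2 .
\]
Using \eqref{eq:ES}, Minkowski's inequality and Young's inequality for sequences, we obtain
\begin{equation}\label{eq:sensX}
\|Z-\E Z\|_q\le CX\Big(\sum_ja_j^2\Big)^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 3.}
Let $R\le L/8$ be a large power of two, and $X_R=\|(\fint_{Q_R}|p|^2)^{1/2}\|_q$. By \eqref{eq:hole}, $X\le CR^{1-\beta}X_R$. We apply \eqref{eq:cacc} on $Q_R$ with $\vartheta=1/72$. Since $Q_{6R}$ is a union of $36$ integer translates of $Q_R$, the first term can be absorbed after taking moments. With $t=c_\vartheta R$, this gives
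\[
X_R\le C\sup_x\|\eta_t*\Pi p(x)\|_q\le C(1+X/R),
\]
where we have used \eqref{eq:sensX} and $\|[p](0)\|_2\le C$. Thus $X\le CR^{1-\beta}+CR^{-\beta}X$. Choosing $R$ large enough, independently of $L$, we get $X\le C$.

\medskip\noindent{\bf Step 4.}
Along a sequence $L\to\infty$, the fields $p$ converge weakly in mean square on bounded sets to some $P\xi$. On a given bounded set, the periodized tensor equals the original one for large $L$. Equilibrium passes to the limit, and so does compatibility, by Korn's inequality. The same holds for the identity $\langle\Pi p\rangle=\xi$ and, by lower semicontinuity, for the bounds of Steps~2 and~3. Stationarity is obtained by testing against functions of finitely many $s_k$ and using translation invariance on the torus.

We next show that, if $\Sigma$ is equilibrated, $\psi=e^\gamma(\phi)$, both are stationary and square integrable, and $\langle\Pi\psi\rangle=0$, then
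\begin{equation}\label{eq:hill}
\langle\Sigma\cdot\psi\rangle=0 .
\end{equation}
For a cut-off function $\zeta$ of $Q_R$ and a rigid $\rho$, we have $\int\zeta\,\Sigma\cdot\psi=-\int\Sigma\cdot\cC(\zeta,\phi-\rho)$. We use \eqref{eq:comm} and \eqref{eq:ehr}, take expectations, divide by $R^2$ and let $R\to\infty$. This yields
\[
|\langle\Sigma\cdot\psi\rangle|\le C\langle|\Sigma|^2\rangle^{1/2}\big(t^{-1}\langle|\psi|^2\rangle^{1/2}+\langle|\eta_t*\Pi\psi|^2\rangle^{1/2}\big),
\]
which tends to zero as $t\to\infty$ by the mean ergodic theorem. Uniqueness, and hence linearity in $\xi$, follows from \eqref{eq:hill}. So does the identity $K^\star\xi\cdot\widetilde\xi=\langle AP\xi\cdot P\widetilde\xi\rangle$, which implies the stated properties of $K^\star$.
\end{proof}

\subsection{The homogenized problem and the growth of the correctors}

We return to the original variables. From now on, $A$ and $P$ stand for $A(\cdot/\eps)$ and $P(\cdot/\eps)$, and $\langle\cdot\rangle$ is the expected mean over a cell.

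The homogenized problem is posed on the space $V_{\rm KL}\subset V$ of all $\KL(U,W)$ with $U\in H^1_0(\omega)^2$ and $W\in H^2_0(\omega)$. Its solution $u^\star\in V_{\rm KL}$, with strain $p^\star$, satisfies
\begin{equation}\label{eq:hom}
\forall v\in V_{\rm KL},\qquad\int_\omega K^\star p^\star\cdot e^h(v)=b(v).
\end{equation}
This is a Dirichlet problem for a strongly elliptic system of mixed order with constant coefficients. Elliptic regularity \cite{ADN} and interpolation give $\|p^\star\|_{H^1(\omega)}\le C\||b|\|_{L^2(\omega)}$. We say that $b$ is \emph{regular} if
\[
\cN(b):=\|p^\star\|_{W^{3,\infty}(\omega)}+\||b|\|_{L^\infty(\omega)}<\infty,
\]
which holds whenever $f$ and $f_\pm$ are smooth in $x$ up to the boundary. We extend $p^\star$ to a compactly supported function on $\R^2$ with comparable norms.

Set $\psi=P-\mathrm{Id}$ and $\tau=AP-K^\star$. These are linear maps on $\cE$, and we argue on their components in a fixed basis. Sums over this basis are implicit in expressions such as $\tau p^\star$ or $p^\star\star\phi$. The field $\psi$ is compatible, $\tau$ is equilibrated, and $\langle\Pi\psi\rangle=\langle\Pi\tau\rangle=0$. For $F=\psi$ or $\tau$, and $t\ge\eps$, estimate \eqref{eq:sens} gives
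\begin{equation}\label{eq:two}
\Big\|\int g\cdot(F-\E F)\Big\|_q\le
\begin{cases}
C\eps t&\text{if }|g(y)|\le\mathbf 1_{|y-x|\le t},\\
C\lambda_\eps&\text{if }|g(y)|\le(\eps+|y-x|)^{-1}\mathbf 1_{|y-x|\le2}.
\end{cases}
\end{equation}

Let $\phi$ be a displacement with $e^h(\phi)=\psi$. To define a potential for $\tau$, write $\tau\cdot(\xi_1-z\xi_2)=\tau_1:\xi_1+\tau_2:\xi_2$ with $\tau_1,\tau_2\in\R^{2\times2}_s$. Testing equilibrium with Kirchhoff--Love displacements gives $\dv\tau_1=0$ and $\dv\dv\tau_2=0$ in $\R^2$. There thus exist a scalar function $\sigma_1$ and a vector field $\sigma_2$ such that
\begin{equation}\label{eq:airy}
\tau_1=\cof\nabla^2\sigma_1,\qquad\tau_2=\cof e(\sigma_2).
\end{equation}
We set $\sigma=\KL(\sigma_2,\sigma_1)$. Its strain is the image of $\Pi\tau$ under a fixed isomorphism of $\cE$.

Let $t_j=2^j\eps$, and let $J$ be such that $1/2<t_J\le1$. We decompose $\phi=\sum_{j=0}^{J+1}\phi^j$, where
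\[
\phi^0=\phi-\cS_\eps\phi,\qquad\phi^j=\cS_{t_{j-1}}\phi-\cS_{t_j}\phi=\KL(U^j,W^j)\quad(1\le j\le J),\qquad\phi^{J+1}=\cS_{t_J}\phi .
\]
We fix the rigid part of $\phi$ by requiring that the fields $U$, $\operatorname{curl}U$, $W$ and $\nabla W$ of $\phi^{J+1}$ vanish at the origin, and normalize $\sigma$ in the same way.

\begin{lemma}\label{lem:growth}
For $x$ at distance at most $4$ from $\omega$, and $0\le j\le J+1$, we have
\begin{equation}\label{eq:growth}
\big\|\big[|\phi^j|_{t_j}+|e^h(\phi^j)|\big](x)\big\|_q\le C2^{-j},\qquad
\big\|\big[|\phi|_1+|\sigma|_1\big](x)\big\|_q\le C\lambda_\eps .
\end{equation}
For $1\le j\le J$, each component of $e^h(\phi^j)$, $t_j^{-1}U^j$, $t_j^{-1}\nabla W^j$ and $t_j^{-2}W^j$ is of the form $\mu_j*Z$, where $\mu_j=\nu_{t_{j-1}}+\nu_{t_j}$ and $\sup_{x\in\R^2}\|Z(x)\|_q\le C2^{-j}$.
\end{lemma}

\begin{proof}
Say that $Z$ is \emph{of type $t$} if $Z=G*\psi$, where the deterministic kernel $G$ is supported in the ball of radius $t$, satisfies $|\nabla^aG|\le Ct^{-2-a}$ for $a\le2$, and annihilates the constants of $\ker\Pi$. Since $\E\psi-\langle\psi\rangle$ is the Laplacian of a periodic field of size $\eps^2$, and $\langle\psi\rangle\in\ker\Pi$, we deduce from \eqref{eq:two} that
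\begin{equation}\label{eq:type}
\|Z(x)-\E Z(x)\|_q\le C\eps/t,\qquad|\E Z(x)|\le C\eps^2/t^2 .
\end{equation}
The function $\nu_{1/2}-\nu$ is radial with zero mean. It therefore equals $\Delta\kappa$, with $\kappa$ smooth and supported in the ball of radius $1/2$. Consequently
\[
\eta_{t_{j-1}}-\eta_{t_j}=\mu_j*(t_j^2\Delta\kappa_{t_j}).
\]
For the moments of $\phi$, we have $\Delta U=2\dv e(U)-\nabla\operatorname{tr}e(U)$ and $\Delta W=\operatorname{tr}e(\theta)+\dv(\nabla W-\theta)$. By \eqref{eq:mom} and $h\le t_j$, the quantities listed in the last assertion are of the form $\mu_j*Z$ with $Z$ of type $t_j$, and are themselves of type $t_j$. This proves that assertion, and the first bound of \eqref{eq:growth} for $1\le j\le J$.

For $j=0$, this bound follows from \eqref{eq:approx}. By \eqref{eq:smooth}, the strain of $\phi^{J+1}$ and its gradient are of type $t_J$, hence of size $\eps$. They control the second derivatives of its fields $U$ and $W$. Integrating from the origin settles the case $j=J+1$.

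In the second bound of \eqref{eq:growth}, the pieces $\phi^0$ and $\phi^{J+1}$ contribute $C\eps$. The sum over $1\le j\le J$ of $(U^j,\nabla W^j,W^j)$ is the convolution of $\psi$ with a kernel bounded by $C(\eps+|y|)^{-1}\mathbf 1_{|y|\le1}$. Its fluctuation is at most $C\lambda_\eps$ by \eqref{eq:two}, and its expectation is at most $C\sum_j\eps^2/t_j\le C\eps$ by \eqref{eq:type}. The same proof applies to $\sigma$.
\end{proof}

\section{Strong convergence of the two-scale expansion}\label{sec:strong}

The two-scale expansion is defined by $u^{\eps,1}=u^\star+p^\star\star\phi$. Our first main result is the following.

\begin{theorem}\label{th:rates}
Assume \eqref{eq:law} and $0<h\le\eps\le1/2$. For any regular loads $b$ and $\widetilde b$, the solutions to \eqref{eq:pb} and \eqref{eq:hom} satisfy
\begin{align}
\|e^h(u^\eps-u^{\eps,1})\|_{L^2(\omega)}+\|e^h(u^\eps)-Pp^\star\|_{L^2(\omega)}&\lesssim\sqrt\eps\,\cN(b),\label{eq:r1}\\
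\|u^\eps-u^\star\|_{L^2(\Omega)}&\lesssim\eps|\ln\eps|^{1/2}\,\cN(b),\label{eq:r2}\\
|\widetilde b(u^\eps-u^\star)|&\lesssim\eps\,\cN(b)\,\cN(\widetilde b).\label{eq:r3}
\end{align}
The moments of the implicit random constants are bounded in terms of $c_\pm$, $\omega$ and their order only.
\end{theorem}

The order $\sqrt\eps$ in \eqref{eq:r1} is that of the edge layer, which is already present in homogeneous plates \cite{DaG}. The optimality of \eqref{eq:r2} and \eqref{eq:r3} is shown in Theorem~\ref{th:clt}.

\subsection{Technical results}

The first lemma compares the load with the homogenized stress, for test functions that need not belong to $V_{\rm KL}$.

\begin{lemma}\label{lem:load}
For any load $b$ and any $v\in V$,
\[
\Big|b(v)-\int_\omega K^\star p^\star\cdot e^h(v)\Big|\le C\eps\int\big[|b|+\mathbf 1_\omega|\nabla p^\star|\big]\,[e^h(v)] .
\]
\end{lemma}

\begin{proof}
Let $U,\theta,W$ be the moments of $v$, and $\overline v=(U-z\theta,W)$. Write $b(\overline v)=\int_\omega(f_1\cdot U+f_2\cdot\theta+f_3W)$ and $K^\star p^\star\cdot(\xi_1-z\xi_2)=\Sigma_1:\xi_1+\Sigma_2:\xi_2$. Problem \eqref{eq:hom} means that $-\dv\Sigma_1=f_1$ and that $T=\dv\Sigma_2+f_2$ satisfies $\dv T=f_3$. Hence
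\[
b(v)-\int_\omega K^\star p^\star\cdot e^h(v)=\int_\omega T\cdot(\theta-\nabla W)+b(v-\overline v).
\]
The first term is estimated by \eqref{eq:mom}. For the second one, note that $v-\overline v$ is unchanged when a rigid displacement is added to $v$, and use \eqref{eq:korn} on each cell.
\end{proof}

The next lemma plays the role of the estimate on divergence-free fields that \cite{ELLL} establishes for periodic fields in two dimensions.

\begin{lemma}\label{lem:flux}
Let $a_1\in(1,\infty]$ and $a_2\in(1,\infty)$, with $1/a_1+1/a_2<1$. For $\zeta\in W^{2,\infty}(\R^2)$, let $\zeta_1=(|\nabla\zeta|+\eps|\nabla^2\zeta|)^\sharp$. Then, with a random constant independent of $\zeta$ and of $v\in V$,
\[
\Big|\int\zeta\,\tau\cdot e^h(v)\Big|\lesssim\lambda_\eps\,\|\zeta_1\|_{L^{a_1}}\,\|[e^h(v)]\|_{L^{a_2}} .
\]
\end{lemma}

\begin{proof}
Let $v_\eps=\cS_\eps v=\KL(U_\eps,W_\eps)$. Since $\tau$ is equilibrated, \eqref{eq:comm} gives
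\[
\Big|\int\zeta\,\tau\cdot e^h(v-v_\eps)\Big|=\Big|\int\tau\cdot\cC(\zeta,v-v_\eps)\Big|\le C\eps\int[\tau]\,\zeta_1\,\big[|v-v_\eps|_\eps+|e^h(v-v_\eps)|\big].
\]
By \eqref{eq:airy}, we have $\tau\cdot e^h(v_\eps)=\nabla^2\sigma_1:\cof\nabla U_\eps+\nabla\sigma_2:\cof\nabla^2W_\eps$. The cofactor matrix of a gradient is divergence free, so an integration by parts yields
\[
\Big|\int\zeta\,\tau\cdot e^h(v_\eps)\Big|\le C\int[|\sigma|_1]\,\zeta_1\,\big[|\nabla U_\eps|+|\nabla^2W_\eps|\big].
\]
In both estimates, the $L^{a_2}$ norm of the last factor is at most $C\|[e^h(v)]\|_{L^{a_2}}$. For all terms except $\nabla U_\eps$, this follows from \eqref{eq:approx}. For that term, write $\nabla U_\eps=\nu_\eps*\nabla(\nu_\eps*U)$ and apply Korn's inequality in $L^{a_2}(\R^2)$ to $\nu_\eps*U$. We conclude by H\"older's inequality and \eqref{eq:growth}.
\end{proof}

We now adapt the correctors to the boundary condition. Let $\chi_j\in C_c^\infty(\omega)$ be equal to one at distance at least $t_j$ from $\partial\omega$, with $|\nabla^a\chi_j|\le Ct_j^{-a}$ for $a\le3$. Let $\omega_j$ be the union of the cells that meet the $t_j$-neighborhood of $\partial\omega$, so that $|\omega_j|\le Ct_j$. The trace theorem gives
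\begin{equation}\label{eq:trace}
\|g\|_{L^a(\{\operatorname{dist}(\cdot,\partial\omega)<t\})}\le Ct^{1/a}\|g\|_{H^1(\R^2)},\qquad a=2,3 .
\end{equation}
Given $\cE$-valued functions $g$ and $g_j$, we set $\zeta_j=\chi_jg_j$ and $v=\sum_{j=0}^{J+1}\zeta_j\star\phi^j\in V$. On $\omega$, we then have
\begin{equation}\label{eq:lift}
\delta:=e^h(v)-\psi g=\sum_j\delta^j,\qquad\delta^j=(\zeta_j-g)\,e^h(\phi^j)+\cC(\zeta_j,\phi^j).
\end{equation}

\begin{lemma}\label{lem:lift}
(i) If $\|g\|_{W^{3,\infty}}\le1$ and $g_j=g$, then $\|[\delta^j](x)\|_q\le C2^{-j}(t_j+\mathbf 1_{\omega_j}(x))$, and $\|[\delta]\|_{L^a}\lesssim\eps^{1/a}$ for $2\le a\le4$.

(ii) If $\|\overline g\|_{H^1(\R^2)}\le1$, $g=\eta_\eps*\overline g$ and $g_j=\eta_{t_j}*\overline g$, then $\|\delta\|_{L^2}\lesssim\sqrt\eps$ and $\|e^h(v)\|_{L^2}\lesssim1$, with random constants independent of $\overline g$.
\end{lemma}

\begin{proof}
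Let $X_j=2^j[|\phi^j|_{t_j}+|e^h(\phi^j)|]$, whose moments are bounded by \eqref{eq:growth}. By \eqref{eq:comm},
\[
[\delta^j]\le C2^{-j}X_j\big(d_j^\sharp+\mathbf 1_{\omega_j}g_j^\sharp\big),\qquad d_j=|g_j-g|+t_j|\nabla g_j|+t_j^2|\nabla^2g_j| .
\]
In case (i), $d_j\le Ct_j$, which gives the first bound. Thus $\|[\delta^j]\|_{L^a}\lesssim2^{-j}t_j^{1/a}=\eps^{1/a}2^{-j(1-1/a)}$, and we sum over $j$.

In case (ii), the functions $g_j-g_{j-1}$, $t_j\nabla g_j$ and $t_j^2\nabla^2g_j$ are convolutions of $\nabla\overline g$ with kernels bounded by $C/t_j$ and supported in the ball of radius $t_j$. Young's inequality yields $\|d_j^\sharp\|_{L^3}\le Ct_j^{2/3}$, and \eqref{eq:trace} yields $\|g_j^\sharp\|_{L^3(\omega_j)}\le Ct_j^{1/3}$. Since $\|X_j\|_{L^6(\omega_j)}\lesssim t_j^{1/6}$, H\"older's inequality gives $\|\delta^j\|_{L^2}\lesssim2^{-j}t_j^{1/2}$, and we sum again. Finally, $\|\psi g\|_{L^2(\omega)}\lesssim\|g^\sharp\|_{L^3}\le C$.
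\end{proof}

Each of the $J\sim|\ln\eps|$ pieces of $\delta$ has size $\eps$ in $L^1$. The next lemma shows that no logarithm appears when $\delta$ is tested against $\tau$.

\begin{lemma}\label{lem:cancel}
Let $\delta$ be as in Lemma~\ref{lem:lift}(i). For any $\varphi$ such that $\|\varphi\|_{H^1(\R^2)}+\|(\nabla\varphi)^\sharp\|_{L^2}\le1$, we have $|\int_\omega\varphi\,\delta\cdot\tau|\lesssim\eps$, with a random constant independent of $\varphi$.
\end{lemma}

\begin{proof}
The piece $\delta^{J+1}$ has size $\eps$, so that its contribution is acceptable. Let $j\le J$, and consider the squares $S$ of the grid of side $t_j$ that meet $\omega$. Set $c_S=1$ if $S$ meets $\omega_j$ and $c_S=t_j$ otherwise. We claim that $Y_S=\int_{S\cap\omega}\delta^j\cdot\tau$ satisfies
\begin{equation}\label{eq:YS}
\|Y_S\|_q\le C\,|S|\,c_S\,4^{-j}.
\end{equation}
This is clear for $j=0$. For $j\ge1$, Lemma~\ref{lem:growth} and \eqref{eq:lift} show that $\delta^j$ is a sum of a bounded number of terms $c\,(\mu_j*Z)$. Here $\|Z(x)\|_q\le C2^{-j}$, and $c$ is deterministic and $\cE$-valued, with $|c|+t_j|\nabla c|\le Cc_S$ on $S\cap\omega$. Moving the convolution, we write
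\[
\int_{S\cap\omega}(\mu_j*Z)\,c\cdot\tau=\int_{3S}Z(x)\Big(\int g_x\cdot\Pi\tau\Big)dx,\qquad g_x=\mu_j(x-\cdot)\,\mathbf 1_{S\cap\omega}\,c .
\]
By \eqref{eq:two}, the fluctuation of the inner integral is at most $Cc_S2^{-j}$. The same bound holds for its expectation by \eqref{eq:osc}, because only a fraction $C2^{-j}$ of the cells of $S$ meet $\partial S\cup\partial\omega$. This proves \eqref{eq:YS}.

Let $\overline\varphi$ be equal on each $S$ to the mean $\varphi_S$ of $\varphi$ on $S$. Then
\[
\Big|\int_\omega\varphi\,\delta^j\cdot\tau\Big|\le\sum_S|\varphi_S|\,|Y_S|+\|(\varphi-\overline\varphi)^\sharp\|_{L^2}\,\|[\delta^j][\tau]\|_{L^2}.
\]
We apply the Cauchy--Schwarz inequality separately to the squares that meet $\omega_j$ and to the others. By \eqref{eq:YS} and \eqref{eq:trace}, the sum is $\lesssim t_j4^{-j}=\eps2^{-j}$. By Poincar\'e's inequality and Lemma~\ref{lem:lift}(i), the last term is $\lesssim t_j\,2^{-j}t_j^{1/2}=\eps t_j^{1/2}$. Both bounds sum to $C\eps$.
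\end{proof}

\subsection{Proof of Theorem~\ref{th:rates}}

We may assume that $\cN(b)=1$. We write $p=e^h(u^\eps)$ and $r=p-Pp^\star$, and mark with a tilde the objects associated with a second load $\widetilde b$. The first step proves \eqref{eq:r1}. The second one derives a formula for $\widetilde b(u^\eps-u^\star)$, from which the last two deduce \eqref{eq:r2} and \eqref{eq:r3}.

\medskip\noindent{\bf Step 1.}
For any $\varphi\in V$, we have
\begin{equation}\label{eq:res}
\cR(\varphi):=\int_\omega Ar\cdot e^h(\varphi)=\Big(b(\varphi)-\int_\omega K^\star p^\star\cdot e^h(\varphi)\Big)-\int_\omega\tau p^\star\cdot e^h(\varphi).
\end{equation}
Lemmas~\ref{lem:load} and~\ref{lem:flux} give $|\cR(\varphi)|\lesssim\lambda_\eps\|[e^h(\varphi)]\|_{L^{m/(m-1)}}$. By the Hahn--Banach theorem, $\cR(\varphi)=\int F\cdot e^h(\varphi)$ for some $F$ with $\|[F]\|_{L^m}\lesssim\lambda_\eps$.

Let $v$ and $\delta$ be given by Lemma~\ref{lem:lift}(i) with $g=p^\star$, and let $w=u^\eps-u^\star-v\in V$. Then $r=e^h(w)+\delta$, so that $w$ solves the plate problem with the source $F-A\delta$. The energy estimate and Lemma~\ref{lem:meyers} yield
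\begin{equation}\label{eq:rm}
\|r\|_{L^2}\lesssim\eps^{1/2},\qquad\|[r]\|_{L^m}+\|[e^h(w)]\|_{L^m}\lesssim\eps^{1/m}.
\end{equation}
Moreover, $e^h(u^{\eps,1})-Pp^\star=\cC(p^\star,\phi)$ is $\lesssim\lambda_\eps$ in $L^2(\omega)$ by \eqref{eq:comm} and \eqref{eq:growth}. This proves \eqref{eq:r1}.

Since $[r]$ is constant on each cell, we also deduce from \eqref{eq:rm} that
\begin{equation}\label{eq:r4}
\|[r]\|_{L^4}\le\eps^{1/2-2/m}\|[r]\|_{L^m}\lesssim\eps^{\beta/2},\qquad\text{and hence}\qquad\|[p]\|_{L^4}\lesssim1 .
\end{equation}
It is here that the strict inequality $m>2$ overcomes the criticality of the problem.

\medskip\noindent{\bf Step 2.}
We consider two cases.
\begin{itemize}
\item[(a)] The load $\widetilde b$ only satisfies $\||\widetilde b|\|_{L^2}\le1$. We take $g=\eta_\eps*\widetilde p^\star$, and $\widetilde v,\widetilde\delta$ from Lemma~\ref{lem:lift}(ii).
\item[(b)] We have $\cN(\widetilde b)\le1$. We take $g=\widetilde p^\star$, and $\widetilde v,\widetilde\delta$ from Lemma~\ref{lem:lift}(i).
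\end{itemize}
Testing \eqref{eq:pb} and \eqref{eq:hom} with $\widetilde u^\star$ gives $\int_\omega Ap\cdot\widetilde p^\star=\int_\omega K^\star p^\star\cdot\widetilde p^\star$. Using Lemma~\ref{lem:load} for $\widetilde b$ and the bound $\|g-\widetilde p^\star\|_{L^2}\le C\eps$, we obtain
\[
\widetilde b(u^\eps-u^\star)=\int_\omega(K^\star\Pi-A)p\cdot g+O(\eps).
\]
We insert $p=Pp^\star+r$, and use that $K^\star-A=A\psi-\tau$ on $\cE$. The integral becomes
\[
T+\int_\omega r\cdot(A\psi-\tau)g,\qquad T=\int_\omega(K^\star\Pi\psi-\Pi\tau)p^\star\cdot g .
\]
Since $\psi g=e^h(\widetilde v)-\widetilde\delta$ and $r=e^h(w)+\delta$, we have
\[
\int_\omega r\cdot(A\psi-\tau)g=\cR(\widetilde v)-\int_\omega Ar\cdot\widetilde\delta-\int_\omega e^h(w)\cdot\tau g-\int_\omega\delta\cdot\tau g .
\]
On the right-hand side, the first integral is $\lesssim\eps$ by \eqref{eq:rm} and Lemma~\ref{lem:lift}. The second one is $\lesssim\lambda_\eps\eps^{1/m}$ by Lemma~\ref{lem:flux} with $(a_1,a_2)=(2,m)$. The third one is $\lesssim\eps$ by Lemma~\ref{lem:cancel}. Therefore
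\begin{equation}\label{eq:repr}
\big|\widetilde b(u^\eps-u^\star)-T-\cR(\widetilde v)\big|\lesssim\eps .
\end{equation}
In case (a), the random constant does not depend on $\widetilde b$.

\medskip\noindent{\bf Step 3.}
Consider case (a). By Step~1 and Lemma~\ref{lem:lift}(ii), $|\cR(\widetilde v)|\lesssim\lambda_\eps$. The quantity $T$ is a sum of terms $\int_\omega\varphi\,\Pi e^h(\Phi)$, where $\Phi$ is $\phi$ or $\sigma$ and $\|\varphi\|_{H^1}\le C$. We split $\varphi=(1-\chi_0)\varphi+\chi_0\varphi$, and integrate by parts in the second term using \eqref{eq:mom}. This bounds each such term by
\[
C\Big(\|e^h(\Phi)\|_{L^2(\omega_0)}+\eps^{-1}\||\Phi|_1\|_{L^2(\omega_0)}\Big)\|\varphi\|_{L^2(\omega_0)}+C\||\Phi|_1\|_{L^2(\omega)}\lesssim\lambda_\eps,
\]
in view of \eqref{eq:growth} and \eqref{eq:trace}. Hence $|\widetilde b(u^\eps-u^\star)|\lesssim\lambda_\eps$, with a random constant independent of $\widetilde b$. Taking the supremum over body forces in the unit ball of $L^2(\Omega)^3$ gives \eqref{eq:r2}.

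\medskip\noindent{\bf Step 4.}
Consider case (b). By \eqref{eq:osc}, $|\E T|\le C\eps$. By \eqref{eq:res} and Lemma~\ref{lem:load},
\[
\Big|\cR(\widetilde v)+\int_\omega\tau p^\star\cdot\psi\widetilde p^\star+\int_\omega\tau p^\star\cdot\widetilde\delta\Big|\lesssim\eps .
\]
The last integral is $\lesssim\eps$ by Lemma~\ref{lem:cancel}. The expectation of the first one is $O(\eps)$ by \eqref{eq:osc}, since $\langle\tau\cdot\psi\rangle=0$ by \eqref{eq:hill}. We deduce from \eqref{eq:repr} that $|\E\,\widetilde b(u^\eps-u^\star)|\le C\eps$.

It remains to estimate the fluctuation of $Z=\widetilde b(u^\eps)$. Let $\widetilde p=e^h(\widetilde u^\eps)$, where $\widetilde u^\eps$ solves \eqref{eq:pb} with the load $\widetilde b$. Testing the equations against each other gives
\begin{equation}\label{eq:dk}
Z-Z^{(k)}=\int_{B_k\cap\omega}(A^{(k)}-A)\,p^{(k)}\cdot\widetilde p=\int_{B_k\cap\omega}(A^{(k)}-A)\,p\cdot\widetilde p^{(k)} .
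\end{equation}
The energy estimate for $p^{(k)}-p$ shows that $\|p^{(k)}\|_{L^2(B_k)}\le C\|p\|_{L^2(B_k)}$. We may thus use \eqref{eq:ES} with $d_k=C\|p\|_{L^2(B_k)}\|\widetilde p\|_{L^2(B_k)}$. By \eqref{eq:r4},
\[
\sum_kd_k^2\le C\eps^2\|[p]\|^2_{L^4}\|[\widetilde p]\|^2_{L^4}\lesssim\eps^2 .
\]
This proves \eqref{eq:r3}, and completes the proof of Theorem~\ref{th:rates}.\qed

\section{Gaussian fluctuations and optimality}\label{sec:fluct}

We order $\Z^2$ lexicographically, and denote by $\cF_k$ and $\cF_k^-$ the $\sigma$-algebras generated by the $s_j$ with $j\le k$ and $j<k$, respectively. We define random symmetric bilinear forms on $\cE$ by
\[
D_k(\xi,\widetilde\xi)=\frac1{2\eps^2}\int_{B_k}\Big((A^{(k)}-A)P^{(k)}\xi\cdot P\widetilde\xi+(A^{(k)}-A)P\xi\cdot P^{(k)}\widetilde\xi\Big),\qquad M_k=\E[D_k\,|\,\cF_k].
\]
The sequence $(M_k)$ is stationary and has finite moments of all orders. It depends on $h$ and $\eps$ only through $h/\eps$. Exchanging $s_k$ with its copy changes the sign of $D_k$, so that $\E[M_k\,|\,\cF_k^-]=0$. For regular loads, we set
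\[
\cV(b,\widetilde b)=\int_\omega\E\big[M_0(p^\star(x),\widetilde p^\star(x))^2\big]dx,\qquad
S_\eps=\eps\sum_{k:\,B_k\subset\omega}M_k\big(p^\star(\eps k),\widetilde p^\star(\eps k)\big).
\]

\begin{theorem}\label{th:clt}
Under the assumptions of Theorem~\ref{th:rates}, we have
\begin{equation}\label{eq:path}
\big\|\eps^{-1}\widetilde b(u^\eps-\E u^\eps)-S_\eps\big\|_2\le C\eps^{\beta/2}\,\cN(b)\,\cN(\widetilde b).
\end{equation}
Fix now the law of $A$, the ratio $h/\eps$ and the regular load $b$, and let $\eps\to0$.
\begin{itemize}
\item[(i)] For each regular $\widetilde b$, the variable $\eps^{-1}\widetilde b(u^\eps-\E u^\eps)$ converges in law to a centered Gaussian with variance $\cV(b,\widetilde b)$, and its variance converges to $\cV(b,\widetilde b)$.
\item[(ii)] If $\cV(b,\widetilde b)>0$ for some regular $\widetilde b$, then there is $c>0$ such that, for all small $\eps$,
\[
\E\|u^\eps-\E u^\eps\|^2_{L^2(\Omega)}\ge c\,\eps^2|\ln\eps| .
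\]
\item[(iii)] Suppose that $A=A_{s_k}$ on the $k$-th cell, where the $s_k$ are nondegenerate Bernoulli variables and $A_0,A_1\in\mathcal M$ are such that $A_1-A_0$ is positive definite. Then $\cV(b,b)>0$ whenever $u^\star\ne0$.
\end{itemize}
\end{theorem}

By linearity in $\widetilde b$, the convergence in (i) holds jointly for finitely many observables. The limit is the random distribution $\mathfrak u$ that solves the homogenized plate equations
\[
\int_\omega K^\star e^h(\mathfrak u)\cdot e^h(v)=\int_\omega\dot M\big(p^\star,e^h(v)\big)
\]
for smooth $v\in V_{\rm KL}$, where $\dot M$ is a white noise with the covariance of $M_0$. Since the expectation is the best deterministic approximation in mean square, (i)--(iii) show that the rates \eqref{eq:r2} and \eqref{eq:r3} cannot be improved, even if $u^\star$ is replaced by any other deterministic field depending on $\eps$.

\begin{proof}
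The four assertions are proved in turn.

\medskip\noindent{\bf Step 1.}
Let $\cN(b)=\cN(\widetilde b)=1$ and $Z=\widetilde b(u^\eps)$. Since $Z$ depends on finitely many $s_k$, we have $Z-\E Z=\sum_k\E[Z-Z^{(k)}\,|\,\cF_k]$. Set
\[
E_k=Z-Z^{(k)}-\mathbf 1_{B_k\subset\omega}\,\eps^2D_k\big(p^\star(\eps k),\widetilde p^\star(\eps k)\big).
\]
The variables $\E[E_k\,|\,\cF_k]$ are martingale differences, and hence $\|Z-\E Z-\eps S_\eps\|_2^2\le\sum_k\E E_k^2$. For $B_k$ meeting $\omega$, let
\[
\varrho_k=\eps+\eps^{-1}\big\|\,\|r\|_{L^2(B_k)}+\|\widetilde r\|_{L^2(B_k)}\big\|_4 .
\]
By \eqref{eq:r4}, we have $\eps^2\sum_k\varrho_k^4\le C\eps^{2\beta}$, and therefore $\eps^2\sum_k\varrho_k^2\le C\eps^\beta$.

We take the mean of the two expressions in \eqref{eq:dk}, and insert $p=Pp^\star+r$ and the analogous identities for $\widetilde p$, $p^{(k)}$ and $\widetilde p^{(k)}$. The resampled fields have the same law as the original ones, and $p^\star$ and $\widetilde p^\star$ vary by at most $C\eps$ on $B_k$. If $B_k\subset\omega$, the Cauchy--Schwarz inequality and Theorem~\ref{th:corr} thus give
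\[
\E E_k^2\le C\eps^4\varrho_k^2(1+\varrho_k^2).
\]
For the $O(1/\eps)$ blocks that meet $\partial\omega$, they give $\E E_k^2\le C\eps^4(1+\varrho_k^4)$. Summing, we obtain $\sum_k\E E_k^2\le C\eps^{2+\beta}$, which is \eqref{eq:path}.

\medskip\noindent{\bf Step 2.}
The terms $X_k$ of the sum $S_\eps$ are martingale differences. We have $\E\sum_kX_k^4\le C\eps^2$, so that $\max_k|X_k|\to0$ in mean square. Since $p^\star$ and $\widetilde p^\star$ are continuous, the ergodic theorem shows that $\sum_kX_k^2\to\cV(b,\widetilde b)$ in probability. Under these two conditions, the martingale central limit theorem \cite[Theorem~2.3]{McL} asserts that $S_\eps$ converges in law to a centered Gaussian with variance $\cV(b,\widetilde b)$. In addition, $\E S_\eps^2$ is a Riemann sum, and
\begin{equation}\label{eq:riem}
|\E S_\eps^2-\cV(b,\widetilde b)|\le C\eps\,\cN(b)^2\cN(\widetilde b)^2 .
\end{equation}
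Together with \eqref{eq:path}, this proves (i).

\medskip\noindent{\bf Step 3.}
Under the assumption of (ii), the quadratic form $\xi\mapsto\E[M_0(p^\star(x_0),\xi)^2]$ is nonzero for some $x_0\in\omega$. The strains $a\odot n$ and $-z\,n\otimes n$, with $a\in\R^2$ and $|n|=1$, span $\cE$. The form is thus positive on one of them, which we denote by $\xi(n_0)$. By continuity, $\E[M_0(p^\star(x),\xi(n))^2]\ge c$ for $(x,n)$ near $(x_0,n_0)$.

Let $\chi\ne0$ be a cut-off function supported near $x_0$, and let $l\in\Z^2$ be such that $l/|l|$ is close to $n_0$. According to the type of $\xi(n_0)$, we set
\[
v_l=\KL\big(|l|^{-1}\chi\,a\sin(l\cdot x),0\big)\qquad\text{or}\qquad v_l=\KL\big(0,-|l|^{-2}\chi\cos(l\cdot x)\big).
\]
Then $e^h(v_l)=\chi\cos(l\cdot x)\,\xi(l/|l|)+O(1/|l|)$. Define $b_l(u)=\int_\omega K^\star e^h(v_l)\cdot e^h(u)$. By \eqref{eq:mom} and an integration by parts, $b_l$ is a load given by a body force. Its homogenized solution is $v_l$, we have $\cN(b_l)\le C|l|^3$, and $\cV(b,b_l)\ge c$ for $|l|\ge l_0$. By \eqref{eq:path} and \eqref{eq:riem}, for small $\eps$,
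\[
\Var b_l(u^\eps)\ge c\,\eps^2\qquad\text{whenever}\qquad l_0\le|l|\le\eps^{-\beta/8}.
\]
The body force of $b_l/|l|$ is a combination, with bounded coefficients, of finitely many fixed bounded functions multiplied by $e^{\pm il\cdot x}$. Bessel's inequality therefore gives $\sum_l|l|^{-2}|b_l(u)|^2\le C\|u\|^2_{L^2(\Omega)}$. Applying it to $u^\eps-\E u^\eps$ and summing over the above frequencies, we obtain (ii).

\medskip\noindent{\bf Step 4.}
In the setting of (iii), let $Z=b(u^\eps)$ and let $Y_k$ be the $k$-th cell. Denote by $Z_i$ and $p_i$ the values of $Z$ and $p$ when $s_k$ is set to $i\in\{0,1\}$. The variational characterization of $Z_0$ gives
\[
Z_0-Z_1\ge\int_{Y_k\cap\omega}(A_1-A_0)p_1\cdot p_1\ge c\|p\|^2_{L^2(Y_k)},
\]
where we have used that $\|p_0\|_{L^2(Y_k)}\le C\|p_1\|_{L^2(Y_k)}$. By independence and the Cauchy--Schwarz inequality,
\[
\Var Z\ge\sum_k\Var\E[Z\,|\,s_k]\ge c\sum_k\big(\E\|p\|^2_{L^2(Y_k)}\big)^2\ge c\,\eps^2\big(\E\|p\|^2_{L^2(\omega)}\big)^2 .
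\]
Finally, $\|p\|_{L^2}\ge c\|p^\star\|_{L^2}$, because $\int_\omega Ap\cdot p^\star=\int_\omega K^\star p^\star\cdot p^\star$. We conclude by (i).
\end{proof}

\appendix

\section{Korn inequalities}

We prove Lemma~\ref{lem:korn}. For $Q=x_0+\ell Y$, the change of unknown
\[
u\mapsto(\ell^{-1}u',\ell^{-2}u_3)(x_0+\ell\,\cdot,z)
\]
turns $e^h$ into $e^{h/\ell}$ and $|\cdot|_\ell$ into $|\cdot|_1$. We may thus assume that $Q=Y$ and $h\le1$. Then $|e^1(u)|\le|e^h(u)|$ and $\||u|_1\|_{L^2(Y)}\le C\|u\|_{H^1(Y\times I)}$. Korn's inequality modulo rigid displacements on the fixed cube $Y\times I$ gives \eqref{eq:korn}.

For the first term of \eqref{eq:approx}, subtract the rigid displacement provided by \eqref{eq:korn} on $3Q$, and use that $|\cS_\ell u|_\ell\le C\eta_\ell*|u|_\ell$. The second term is bounded by \eqref{eq:smooth}.

To prove \eqref{eq:ehr}, write $u-\rho=(u-\cS_tu)+(\cS_tu-\rho)$. Since $|\cdot|_\ell\le(t/\ell)|\cdot|_t$, the first part is controlled by \eqref{eq:approx} on squares of side $t$ covering $Q$. The second part is controlled by \eqref{eq:korn} and \eqref{eq:smooth}.\qed

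\section{The Meyers estimate}

We prove Lemma~\ref{lem:meyers}. Let $\zeta$ be a cut-off function equal to one on $Q$ and supported in $2Q$, and test the equation with $\zeta\star(u-\rho)$. In the clamped case, if $2Q\not\subset\omega$, we have to take $\rho=0$. But $3Q$ then contains a square of side $c\ell$ on which $u=0$. Since rigid displacements form a finite-dimensional space of polynomials, this implies
\[
\||u|_\ell\|_{L^2(3Q)}\le C\mu,\qquad\mu:=\inf_\rho\||u-\rho|_\ell\|_{L^2(3Q)} .
\]
In all cases, \eqref{eq:comm} yields
\[
\|p\|^2_{L^2(Q)}\le C\big(\|p\|_{L^2(2Q)}+\|F\|_{L^2(2Q)}\big)\Big(\mu+\frac h\ell\|p\|_{L^2(2Q)}\Big)+C\|F\|_{L^2(2Q)}\|p\|_{L^2(2Q)} .
\]
We bound $\mu$ by \eqref{eq:ehr} on $3Q$, with $t=c_\vartheta\ell$ and $c_\vartheta$ small. Young's inequality then gives \eqref{eq:cacc}.

We next use the Gehring lemma of Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{Gia}, in which the dilation factor may be changed by a covering argument. There is a universal $\vartheta_0>0$ with the following property. If $G,H\ge0$ are locally bounded and satisfy
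\begin{equation}\label{eq:RH}
\fint_SG^2\le\vartheta_0\fint_{14S}G^2+C_0\Big(\fint_{14S}G\Big)^2+C_0\fint_{14S}H^2
\end{equation}
for all squares $S$, then \eqref{eq:meyers} holds with $G$ and $H$ in place of $[p]$ and $[F]$, for some $m\in(2,4)$ and $C$ depending only on $C_0$.

We check \eqref{eq:RH} for $G=[p]$ and $H=[F]$. If the side of $S$ is at least $N\eps$, for a large constant $N$, we apply \eqref{eq:cacc} to $Q=2S$ with $\vartheta=\vartheta_0/14^2$. The convolution appearing there is bounded pointwise by $C\fint_{14S}[p]$, and \eqref{eq:RH} follows. If the side is smaller, each cell meeting $S$ occupies a fraction of $3S$ that is bounded from below. Then $\sup_S[p]\le C\fint_{3S}[p]$, and \eqref{eq:RH} holds again.\qed

\begin{thebibliography}{99}\small

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.}, 17:35--92, 1964.

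\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem{BFJR} P.~Bella, J.~Fischer, M.~Josien and C.~Raithel. Boundary layer estimates in stochastic homogenization. arXiv:2403.12911.

\bibitem{BSW} M.~Biskup, M.~Salvi and T.~Wolff. A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts. \emph{Comm. Math. Phys.}, 328:701--731, 2014.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.}, 33:514--560, 2005.

\bibitem{BV} M.~Bukal and I.~Vel\v{c}i\'c. On the simultaneous homogenization and dimension reduction in elasticity and locality of $\Gamma$-closure. arXiv:1508.05979.

\bibitem{Cai} D.~Caillerie. Thin elastic and periodic plates. \emph{Math. Methods Appl. Sci.}, 6:159--191, 1984.

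\bibitem{CV} K.~Cherednichenko and I.~Vel\v{c}i\'c. Sharp operator-norm asymptotics for thin elastic plates with rapidly oscillating periodic properties. arXiv:1802.02639.

\bibitem{DaG} M.~Dauge and I.~Gruais. Asymptotics of arbitrary order for a thin elastic clamped plate, I. Optimal error estimates. \emph{Asymptotic Anal.}, 13:167--197, 1996.

\bibitem{Des} P.~Destuynder. Comparaison entre les mod\`eles tridimensionnels et bidimensionnels de plaques en \'elasticit\'e. \emph{RAIRO Anal. Num\'er.}, 15:331--369, 1981.

\bibitem{DuG} M.~Duerinckx and A.~Gloria. Quantitative homogenization theory for random suspensions in steady Stokes flow. \emph{J. \'Ec. polytech. Math.}, 9, 2022.

\bibitem{DGO} M.~Duerinckx, A.~Gloria and F.~Otto. The structure of fluctuations in stochastic homogenization. \emph{Comm. Math. Phys.}, 377:259--306, 2020.

\bibitem{ELLL} V.~Ehrlacher, A.~Leb\'ee, F.~Legoll and A.~Lesage. Convergence of two-scale expansions for elastic heterogeneous plates. arXiv:2507.20874.

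\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.}, 242:343--452, 2021.

\bibitem{Gia} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto. An optimal quantitative two-scale expansion in stochastic homogenization of discrete elliptic equations. \emph{ESAIM Math. Model. Numer. Anal.}, 48:325--346, 2014.

\bibitem{GO} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.}, 39:779--856, 2011.

\bibitem{Gri} G.~Griso. Decompositions of displacements of thin structures. \emph{J. Math. Pures Appl.}, 89:199--223, 2008.

\bibitem{GM} Y.~Gu and J.-C.~Mourrat. Scaling limit of fluctuations in stochastic homogenization. \emph{Multiscale Model. Simul.}, 14:452--481, 2016.

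\bibitem{HPV} P.~Hornung, M.~Pawelczyk and I.~Vel\v{c}i\'c. Stochastic homogenization of the bending plate model. \emph{J. Math. Anal. Appl.}, 458:1236--1273, 2018.

\bibitem{McL} D.~L.~McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.}, 2:620--628, 1974.

\bibitem{Pan} G.~Panasenko. \emph{Multi-scale modelling for structures and composites}. Springer, 2005.

\bibitem{Sus} T.~A.~Suslina. Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. \emph{Mathematika}, 59:463--476, 2013.

\end{thebibliography}

\end{document}
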